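# Cryptoghosts and unitarity in the Dirac quantization of crypto-Hermitian Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** A complexified Hamiltonian defines a gauge system whose constraint is the imaginary part of the energy. Smilga solved the corresponding Dirac spectral problem for the harmonic oscillator and asked whether it makes sense for $V=-(iz)^{2n+1}$ and for the mixed potential $V=z^2/2-g(iz)^{2n+1}$. We show that it is well posed exactly when $n=1$. For every $PT$-symmetric cubic potential, the spectrum is discrete and unbounded in both directions, and the evolution is unitary despite the classical runaway trajectories. For $V=iz^3$ we derive an exact quantization condition.

For $n\ge2$, the Hamiltonian and the constraint have no commuting self-adjoint extensions. The potential $-(iz)^{2n+1}$ then has exactly one physical state, of zero energy. The mixed potential has none, except possibly at countably many couplings.

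## 1. Introduction

Bender and Boettcher observed that Hamiltonians such as $p^2+ix^3$ have a real spectrum [1]. This was proved in [2], and in [3] for all symmetric choices of the sectors where the wave function decays. The wave functions in these problems are analytic.

A different quantum problem is suggested by classical mechanics. Replace the coordinate and momentum by $z=x+iy$ and $p-iq$. The real part $H$ of the Hamiltonian generates the motion, and the imaginary part $G$ is conserved [4]. Smilga [5] proposed to treat $G=0$ as a first class constraint and to impose it on the states. One then has the operators

$$\mathcal H=-2\partial_z^2+V(z)=H+iG,\qquad H=\tfrac12(\partial_y^2-\partial_x^2)+{\rm Re}\,V,\qquad G=\partial_x\partial_y+{\rm Im}\,V$$

in $L^2(dx\,dy)$, and the Dirac problem

$$H\Psi=E\Psi,\qquad G\Psi=0. \tag{1}$$

For $V=z^2/2$ he found one state at each integer energy, including negative ones (cryptoghosts). He suggested a similar spectrum for the odd anharmonic potentials. Since these have trajectories that reach infinity in finite time, he left open whether (1) is well posed and whether the evolution is unitary.

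Later work treated multidimensional oscillators [6] and the classical anharmonic motion [7]. Unitarity has recently been proved for certain ghost systems that are classically stable [8].

The closest mathematical results belong to the analytic Langlands correspondence. Teschner [9] related joint eigenfunctions of a holomorphic operator and its conjugate to real monodromy. Etingof, Frenkel and Kazhdan [10] proved the spectral theorem for four regular singular points, and more singular points and colliding ones are treated in [11]. Molchanov and Neretin [12] determined when the hypergeometric pair has commuting self-adjoint extensions. We borrow the idea of a reality condition from this work. To our knowledge, none of it settles (1).

Two terms need fixing. A *physical state* is a nonzero tempered solution of (1) with real $E$; normalizability is not assumed. Self-adjoint operators *commute* if their spectral projections do. Let $V$ be a polynomial of degree $d=2n+1\ge3$, and define $H$ and $G$ initially on $C_c^\infty$. We prove the following.

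**A.** If $n=1$, then $H$ and $G$ are essentially self-adjoint and their closures commute. The joint spectrum is discrete and simple. If $n\ge2$, they have no commuting self-adjoint extensions in $L^2$.

**B.** For a $PT$-symmetric cubic, $\overline{V(-\bar z)}=V(z)$, the physical states give an orthogonal basis of $\ker G$, on which $e^{-itH}$ is unitary. Their energies are unbounded above and below. For $V=iz^3$ there is one level $E_k$ for each $k\in\mathbb Z$, given by Eq. (17).

**C.** Let $n\ge2$. For $V=-(iz)^{2n+1}$ there is exactly one physical state up to a factor, and it has $E=0$. For $V=z^2/2-g(iz)^{2n+1}$ there is no physical state unless the real coupling $g$ lies in an at most countable set.

Section 2 reduces (1) to a condition on Stokes multipliers. Sections 3, 4 and 5 prove A, B and C, and the last section lists what remains open.

## 2. Physical states and Stokes multipliers

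Put

$$N=d+2,\qquad \beta=\pi/N,\qquad \omega=e^{2i\beta},\qquad \mu=\tfrac12+\tfrac1d<1 .$$

Let $V=-g(iz)^d+\dots$, and shift the energy so that $V(0)=0$. Set $w=i\gamma z$ with $\gamma^N=g/2$, choosing $\gamma$ real when $g$ is real. With $E=2\gamma^2\lambda$ and $\partial=\partial_w$,

$$\mathcal H-E=2\gamma^2A,\qquad A=\partial^2-Q(w),\qquad Q=w^d+\dots+\lambda .$$

The formal adjoint $A^+=\bar\partial^2-\bar Q$ commutes with $A$. A joint eigenfunction of $H$ and $G$, with eigenvalues ${\rm Re}\,E$ and ${\rm Im}\,E$, is a solution of

$$A\Psi=A^+\Psi=0. \tag{2}$$

For real $E$ this is (1).

Let $R(w)$ be the sum of the positive powers in the expansion of $\int\sqrt Q\,dw$ at infinity. It does not depend on $\lambda$. By Sibuya's theorem [13, Theorem 6.1], the equation $\psi''=Q\psi$ has solutions $\psi_k$, entire in $w$ and in the coefficients of $Q$, such that

$$\psi_k=i^kw^{-d/4}e^{(-1)^{k+1}R(w)}\left[1+O(w^{-1/2})\right] \tag{3}$$

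in closed subsectors of $|\arg w-2k\beta|<3\beta$. The estimate may be differentiated in $w$ and is locally uniform in the coefficients.

Put $W_{kl}=(\psi_k\psi_l'-\psi_k'\psi_l)/2i$. It follows from (3) that

$$\psi_{k+N}=-\psi_k,\qquad W_{k,k+1}=1,\qquad \psi_{k-1}+\psi_{k+1}=\tau_k\psi_k , \tag{4}$$

where $\tau_k=W_{k-1,k+1}$ are the Stokes multipliers. The Plücker identity reads

$$W_{kl}W_{k+1,l+1}=1+W_{k,l+1}W_{k+1,l}. \tag{5}$$

**Reality criterion.** *The system (2) has a nonzero tempered solution if and only if all $\tau_k$ are real. The solution is then a multiple of ${\rm Im}(\bar\psi_0\psi_1)$, and it is square integrable.*

To prove this, note that solutions of (2) are smooth, because $A$ is elliptic. Variation of constants in $A\Psi=0$ gives $\Psi=\psi_k\bar f_1+\psi_{k+1}\bar f_2$ with entire $f_1,f_2$. The second equation gives $f_i''=Qf_i$. Hence $\Psi$ is a combination of the four products of $\psi_k,\psi_{k+1}$ with their conjugates.

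Near the ray $\arg w=2k\beta$, the product $|\psi_{k+1}|^2$ grows exponentially while the other three stay bounded. It is therefore absent from a tempered solution. The next ray excludes $|\psi_k|^2$ in the same way. Thus, for each $k$,

$$\Psi=c_k\,\psi_k\bar\psi_{k+1}+c_k'\,\psi_{k+1}\bar\psi_k .$$

Substituting $\psi_k=\tau_{k+1}\psi_{k+1}-\psi_{k+2}$, we find

$$c_{k+1}=-c_k',\qquad c_{k+1}'=-c_k,\qquad c_k\tau_{k+1}+c_k'\bar\tau_{k+1}=0 .$$

The coefficients have the odd period $N$. This forces $c_k=-c_k'={\rm const}$, and so $\tau_k=\bar\tau_k$.

Conversely, if all $\tau_k$ are real, then ${\rm Im}(\bar\psi_k\psi_{k+1})$ does not depend on $k$. By (3) it is $O(|w|^{-d/2})$ in every direction, so it lies in $L^2$. This proves the criterion.

### The pure and mixed potentials

For these potentials $Q=w^d+\kappa w^2+\lambda$, with $\kappa=0$ and $\kappa=1/(4\gamma^4)$ respectively. We collect the known facts that will be needed. First,

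$$\psi_k(w;\kappa,\lambda)=e^{ik\beta}\psi_0(\omega^{-k}w;\omega^{4k}\kappa,\omega^{2k}\lambda),\qquad \tau_k(\kappa,\lambda)=\tau_0(\omega^{4k}\kappa,\omega^{2k}\lambda). \tag{6}$$

Next, as $\lambda\to\infty$ with $|\arg\lambda|\le\pi-\beta$,

$$\psi_0(0)\sim\lambda^{-1/4}e^{I},\qquad \psi_0'(0)\sim-\lambda^{1/4}e^{I},\qquad I=\int_0^\infty(\sqrt Q-R')\,dw .$$

Both quantities are entire functions of $\lambda$ of order $\mu$ ([13, Theorems 19.1 and 20.1]; see also [14]). These Liouville–Green estimates are uniform for bounded $\kappa$. Indeed, on the positive axis ${\rm Re}\sqrt Q>0$ and $|Q|\ge c(w^d+|\lambda|)$, so the error integral is uniformly $O(|\lambda|^{-\mu})$.

Rescaling $w$ in $I$ and evaluating $W_{-1,1}$ at $w=0$ gives, for $\rho\to\infty$ with $|\arg\rho|\le3\beta$,

$$\log\tau_0(\kappa,-\rho)=2K\sin\frac\pi d\;\rho^\mu\left[1+O\big(|\kappa||\rho|^{2/d-1}\big)\right]+o(1), \tag{7}$$

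where $K=\int_0^\infty(\sqrt{1+s^d}-s^{d/2})\,ds$.

Now let $\kappa=0$. By (6) we can write $W_{kl}(\lambda)=T_{l-k-1}(\omega^{k+l}\lambda)$. Equations (4)–(6) give

$$T_0=T_d=1,\qquad T_a=T_{d-a},\qquad T_a(0)=\frac{\sin(a+1)\beta}{\sin\beta},$$

together with the fusion relations of [15],

$$T_a(\omega\lambda)\,T_a(\omega^{-1}\lambda)=1+T_{a-1}(\lambda)\,T_{a+1}(\lambda),\qquad 1\le a\le d-1. \tag{8}$$

For odd $a\le d-2$, the zeros of $T_a$ are the eigenvalues of $\psi''-w^d\psi=\lambda\psi$ with decay along the rays $\arg w=\pm(a+1)\beta$. There are infinitely many, and Shin [3] proved that all of them are real and positive. The symmetry $T_a=T_{d-a}$ covers even $a$. Since the order is less than one,

$$T_a(\lambda)=T_a(0)\prod_l\left(1-\lambda/\lambda_{al}\right),\qquad \lambda_{al}>0,\qquad 1\le a\le d-1. \tag{9}$$

At $\lambda=0$ all $\tau_k$ equal $2\cos\beta$. Every pure potential therefore has a zero-energy physical state. In terms of modified Bessel functions it is

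$$\Psi_0=|w|\left(\left|I_{-1/N}\big(\tfrac2Nw^{N/2}\big)\right|^2-\left|I_{1/N}\big(\tfrac2Nw^{N/2}\big)\right|^2\right). \tag{10}$$

## 3. Runaway trajectories and self-adjointness

Let $D=\{f\in L^2:Af\in L^2\}$, and let $D_0$ be the closure of $C_c^\infty$ in the norm $\|f\|+\|Af\|$. On $C_c^\infty$ we have $\|Af\|=\|A^+f\|$, so $D_0$ is invariant under complex conjugation. The adjoint of $A|_{D_0}$ is $A^+$ with domain $D^+=\{\bar f:f\in D\}$. We compare these three spaces by examining the behaviour at infinity.

Put $w=t^{-2}$ with $t$ small. Then $P=\sqrt Q\sim t^{-d}$ is odd and meromorphic in $t$, and $P\,dw$ has an odd primitive. Define

$$\vartheta=2\,{\rm Im}\int P\,dw,\qquad \Omega=\frac{|P|}{P}\,e^{-i\vartheta},\qquad b=\Omega\Big(\partial+P+\frac{Q'}{4Q}\Big)f .$$

Here $|\Omega|=1$ and $\partial\Omega=-(P+Q'/4Q)\,\Omega$. Direct calculation gives

$$\partial b=\Omega\,(A+U)f,\qquad U=\Big(\frac{Q'}{4Q}\Big)'-\Big(\frac{Q'}{4Q}\Big)^2=O(w^{-2}), \tag{11}$$

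$$2|P|f=b(t)e^{i\vartheta}+b(-t)e^{-i\vartheta},\qquad |\partial f|\le C\big(|b(t)|+|b(-t)|\big). \tag{12}$$

The second order operator has thus been traded for a Cauchy–Riemann operator on a punctured disc.

Let $f\in D$. The interior elliptic estimate on concentric discs of radii $\delta$ and $2\delta$ is

$$\delta\|\partial f\|_\delta\le C\big(\delta^2\|\partial^2f\|_{2\delta}+\|f\|_{2\delta}\big).$$

Take $\delta=1/|P|$ at the centre, use $\partial^2f=Af+Qf$, and sum over a covering with bounded overlap. This shows that $\partial f/P$, and hence $b/P$, is square integrable at large $|w|$. Since $d^2w=4|t|^{-6}d^2t$, this fact and (11) give

$$t^{d-3}b\in L^2(d^2t),\qquad \partial_tb\in L^2(d^2t).$$

The Cauchy transform provides a function in the Sobolev space $\mathsf H^1$ of the full disc with the same $\partial_t$-derivative as $b$. The difference is antiholomorphic for $t\ne0$, and its pole has order at most $d-3$. Therefore, near $t=0$,

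$$b=b_1+\sum_{j=1}^{d-3}c_j\,\bar t^{\,-j},\qquad b_1\in\mathsf H^1 . \tag{13}$$

We will also use the two-dimensional Hardy inequality on a small disc,

$$\int\frac{|b_1|^2\,d^2t}{|t|^2\log^2|t|}\le C\|b_1\|^2_{\mathsf H^1}. \tag{14}$$

Four consequences follow.

*(i) If $f\in D$ and all $c_j$ vanish, then $f\in D_0$.*

Let $\chi_\nu=\chi(\nu^{-1}\log|w|)$, where $\chi$ is smooth, equal to 1 below 1 and to 0 above 2. Then

$$A(\chi_\nu f)-\chi_\nu Af=2\,\partial\chi_\nu\,\partial f+f\,\partial^2\chi_\nu .$$

The last term tends to zero in $L^2$ as $\nu\to\infty$. For the first, use $|\partial\chi_\nu|\le C/(|w|\log|w|)$ and (12). Its squared norm is at most a constant times the part of the integral (14) over $|t|<e^{-\nu/2}$, which also tends to zero. Mollifying $\chi_\nu f$ completes the approximation.

*(ii) The embedding $D_0\subset L^2$ is compact.*

For $f\in C_c^\infty$, the function $b$ vanishes near $t=0$. Multiply it by a fixed cutoff equal to 1 near $t=0$. For compactly supported functions, the $\partial_t$- and $\bar\partial_t$-derivatives have equal norms. So (11) gives $\|b\|_{\mathsf H^1}\le C(\|f\|+\|Af\|)$ on a smaller disc.

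By (12) and (14), the $L^2$ tails of $f$ at large $|w|$ are then uniformly small on the unit ball of $D_0$. On bounded regions, ellipticity and Rellich's theorem apply.

*(iii) If $d\ge5$, then $D\ne D_0$.*

Take a smooth $f$ equal to $(e^{i\vartheta}-e^{-i\vartheta})/(\bar t\,|P|)$ at large $|w|$. This expression is even in $t$, so it is a function of $w$. It is square integrable because $|f|^2\le C|w|^{1-d}$. Here $b=2/\bar t$, so $Af=-Uf$ at large $|w|$, and $f\in D$. But $b\notin\mathsf H^1$, and the estimate in (ii) excludes $f\in D_0$.

*(iv) For every $d$, we have $D\cap D^+=D_0$.*

Suppose that $f$ and $\bar f$ lie in $D$, with associated functions $b$ and $\tilde b$. Put $B(t)=b(t)-\overline{\tilde b(-t)}$. Comparing (12) for $f$ and for $\bar f$ gives

$$B(t)\,e^{2i\vartheta(t)}=-B(-t). \tag{15}$$

By (13), $B$ is an $\mathsf H^1$ function plus $\sum_j(c_j\bar t^{\,-j}+c_j't^{-j})$. Suppose this sum is nonzero, and let $J$ be its highest order. As $\epsilon\to0$,

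$$\epsilon^JB(\epsilon s)\to B_J(s)=c_J\bar s^{\,-J}+c_J's^{-J}\qquad\text{in }L^2(1<|s|<2).$$

On this annulus $\epsilon^N\vartheta(\epsilon s)$ converges smoothly to $\frac4N{\rm Im}\,s^{-N}$, which has no critical points. Hence $e^{2i\vartheta(\epsilon s)}$ tends weakly to zero. The weak limit of (15), multiplied by $\epsilon^J$, is then $B_J=0$, a contradiction. So all $c_j$ vanish, and (i) applies.

We can now prove A. For $d=3$ the sum in (13) is empty, so $D=D_0=D^+$. The closure of $\mathcal H$ and its adjoint have the same domain and give equal norms, which means that $\mathcal H$ is normal. By (ii) it has an orthonormal basis of eigenfunctions, with eigenvalues tending to infinity. The eigenvalues are simple by the reality criterion.

These eigenfunctions belong to $D_0$, so they are eigenfunctions of the closures of both $H$ and $G$. The closures are therefore self-adjoint and commute.

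For $d\ge5$, suppose that commuting self-adjoint extensions $\tilde H,\tilde G$ exist. Then $\mathcal N=\tilde H+i\tilde G$ is normal, and $\mathcal N^*=\tilde H-i\tilde G$ has the same domain. Pairing with test functions shows that this domain lies in $D\cap D^+$. By (iv) it equals $D_0$. But then the domain of $\mathcal N^*$ is $D^+$, which is strictly larger by (iii). This contradiction completes the proof of A.

There is a classical picture behind this. The complex time $\int dw/P$ behaves at infinity like $t^{d-2}$. For the cubic, infinity is a regular point of the time surface, and a runaway trajectory has a unique continuation. For $d\ge5$ it is a branch point. Translations on a branched cover of the plane are Nelson's example of operators that commute only formally [16].

## 4. The cubic potential. Cryptoghosts

Let $V$ be $PT$-symmetric, for the moment of any odd degree $d\ge3$. Then $Q-\lambda$ has real coefficients. For real $\lambda$ we have $\overline{W_{kl}}=W_{-l,-k}$, and in particular $\bar\tau_k=\tau_{-k}$.

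Consider, on the real $w$ axis, the operator

$$h=\frac{d^2}{dw^2}-(Q-\lambda).$$

It is in the limit point case at $+\infty$, where $\psi_0$ decays, and in the limit circle case at $-\infty$. By (3), the solution $u=\psi_{n+1}+\psi_{-n-1}$ behaves as

$$u=2|w|^{-d/4}\left[\cos\big(|R(w)|-\pi/4\big)+O(|w|^{-1/2})\right],\qquad w\to-\infty . \tag{16}$$

The leading term does not depend on $\lambda$. We make $h$ self-adjoint by requiring the Wronskian with $u|_{\lambda=0}$ to vanish at $-\infty$. Then $u$ satisfies this condition for every $\lambda$.

The Green function built from $\psi_0$ and $u$ is meromorphic in $\lambda$. The spectrum of $h$ is therefore discrete, and it consists of the zeros of

$$\Delta(\lambda)=W_{0,n+1}-W_{-n-1,0}.$$

These zeros are simple. Indeed, at a zero $u$ is proportional to the real function $\psi_0$, and Green's identity gives $2i\Delta'=\int\psi_0u\,dw\ne0$. There is no boundary term, because only the remainder in (16) depends on $\lambda$. Translating a test function towards $\pm\infty$ shows that the spectrum is unbounded in both directions.

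For real $\lambda$ we have $\Delta=2i\,{\rm Im}\,W_{0,n+1}$. If all $\tau_k$ are real, so are all $W_{kl}$, by (4). Hence *every physical value of $\lambda$ is an eigenvalue of $h$.*

For the cubic the converse also holds. Here $W_{0,2}=\tau_1$, and (5) becomes Sibuya's relation $\tau_k\tau_{k+1}=1+\tau_{k+3}$, with indices modulo 5. At an eigenvalue of $h$, both $\tau_0$ and $\tau_1$ are real. Then so are

$$\tau_3=\tau_0\tau_1-1,\qquad \tau_2=\bar\tau_3,\qquad \tau_4=\bar\tau_1 .$$

By A, the physical states span $\ker G$, and this space is invariant under the unitary group $e^{-itH}$. We conclude that *$H$ restricted to $\ker G$ is unitarily equivalent to $2\gamma^2h$.*

In the original variables this operator is $2\partial_y^2+V(iy)$. It is the Hamiltonian reduced to $x=p=0$, quantized with Planck's constant doubled and with the boundary condition (16).

Now take $V=iz^3$, so that $E=2^{3/5}\lambda$. The numbers $\lambda_{1l}$ in (9) are the usual eigenvalues of $p^2+ix^3$. Since $\bar\tau_1=T_1(-e^{i\pi/5}\lambda)$, the exact quantization condition is

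$$\Theta(E_k)\equiv\sum_l{\rm Arg}\left(1+\frac{e^{i\pi/5}E_k}{2^{3/5}\lambda_{1l}}\right)=\pi k,\qquad k\in\mathbb Z. \tag{17}$$

As $E$ runs over the real axis, each term increases strictly from $-4\pi/5$ to $\pi/5$, passing through zero at $E=0$. Thus $\Theta$ is an increasing bijection of $\mathbb R$. There is exactly one level for each integer $k$, it has the sign of $k$, and $E_0=0$. This proves B.

To find the high levels, we use the classical actions computed in [5]:

$$S_+(E)=\sqrt6\,KE^{5/6},\qquad S_-(E)=3\sqrt2\,K|E|^{5/6},\qquad K=\frac{\sqrt\pi\,\Gamma(4/3)}{\Gamma(11/6)} .$$

For $E\to+\infty$, Eq. (7) with $\arg\rho=\pi/5$ gives $\Theta=S_+/4+o(1)$.

For $E<0$ we have $\tau_0>0$, $\tau_0\bar\tau_1=1+\tau_2$ and $|\tau_2|^2=1+\tau_0>1$. Following the phases continuously from $E=0$, we obtain $\Theta=\arg\tau_2+{\rm Arg}(1+1/\tau_2)$. Eq. (7) with $\arg\rho=-2\pi/5$ then gives $\Theta=-S_-/4+o(1)$. Therefore

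$$S_\pm(E_k)=4\pi|k|+o(1),\qquad k\to\pm\infty . \tag{18}$$

The negative-energy orbits found in [5] thus do belong to a spectral problem. Their quantization rule is (18), rather than the rule $S_-=\pi(2k+1)$ considered there.

## 5. Higher powers. Disappearance of the spectrum

### The potential $-(iz)^{2n+1}$

Let $d\ge5$ and $\kappa=0$. Suppose that all $\tau_k$ are real at some $\lambda\ne0$, which may even be complex. We will construct a nonzero algebraic integer whose norm has modulus less than one, which is impossible.

*The algebraic integer.* All $W_{kl}$ are real and $N$ is odd, so $T_a(\omega^k\lambda)$ is real for all $a$ and $k$. Choose $k$ so that $\omega^k\lambda=-re^{i\phi}$ with $r>0$ and $0<\phi\le2\beta$. Using (9), put

$$F_a(\rho)=\log\frac{T_a(-r\rho)}{T_a(0)}=\sum_l\log(1+\xi_{al}\,\rho),\qquad \xi_{al}=\frac r{\lambda_{al}},$$

with $F_0=F_d=0$. Then

$${\rm Im}\,F_a(e^{i\phi})=\pi m_a,\qquad 1\le a\le d-1,$$

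where the $m_a=m_{d-a}$ are positive integers. Let $m$ be the smallest of them. Their sine transform and its inverse are

$$\eta_j=2\sum_{a=1}^{d-1}m_a\sin a\alpha_j,\qquad m_a=\frac1d\sum_{j=1}^{d-1}\eta_j\sin a\alpha_j,\qquad \alpha_j=\frac{\pi j}d . \tag{19}$$

We have $\eta_1>0$, and $\eta_j=0$ for even $j$.

With $\zeta=e^{i\pi/d}$, the number $i\eta_1=\sum_a m_a(\zeta^a-\zeta^{-a})$ is a nonzero algebraic integer. Its Galois conjugates are the $i\eta_j$ with $j$ coprime to $2d$, and $\eta_{-j}=-\eta_j$. Therefore

$$\Pi\equiv\prod_{0<j<d,\ \gcd(j,2d)=1}|\eta_j|\ \ge\ 1. \tag{20}$$

We now show that the $\eta_j$ with odd $j$, $3\le j\le d-2$, are too small for this to hold.

*A lower bound for $F_a$.* Write $\theta=\xi/(1+\xi)$. Then ${\rm Arg}(1+\xi e^{i\phi})={\rm Arg}(1-\theta+\theta e^{i\phi})$. The $\theta$-derivative of this angle is

$$\frac{\sin\phi}{|1-\theta+\theta e^{i\phi}|^2}\le2\tan\frac\phi2\le2\tan\beta .$$

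It follows that

$$\sum_l\frac{\xi_{al}}{1+\xi_{al}}\ \ge\ \sigma\equiv\frac{\pi m}{2\tan\beta}>3,$$

where we used $\tan\beta\le\tan(\pi/7)<1/2$. Bernoulli's inequality $(1+\rho)^\theta\le1+\theta\rho\le1+\xi\rho$ now gives

$$F_a(\rho)\ge\sigma\log(1+\rho),\qquad \rho>0,\quad 1\le a\le d-1. \tag{21}$$

*The fusion relations.* Put

$$v_a=F_{a-1}+F_{a+1},\qquad Y_a=T_{a-1}(0)\,T_{a+1}(0),\qquad L_a=\log\left(1+e^{-v_a}/Y_a\right).$$

For $\rho>0$, the logarithm of (8) is

$$F_a(\omega\rho)+F_a(\omega^{-1}\rho)-F_{a-1}(\rho)-F_{a+1}(\rho)=L_a(\rho)-L_a(0). \tag{22}$$

Both sides are real, so there is no ambiguity of branch.

Let $\ell_a=\rho L_a'$. Then $|\ell_a|\le\rho v_a'e^{-v_a}/Y_a$. Term by term we have $0<\rho v_a'\le v_a$. By (21) and convexity,

$$\rho\le e^{v_a/\sigma}-1\le\frac3\sigma\left(e^{v_a/3}-1\right).$$

Changing the integration variable to $v=v_a$, we find

$$\int_0^\infty\rho\,\ell_a^2\,d\rho\le\frac9{\sigma^2Y_a^2}\int_0^\infty(e^{v/3}-1)^2\,ve^{-2v}\,dv=\frac{333}{400\,\sigma^2Y_a^2}. \tag{23}$$

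The weights $1/Y_a=\frac12\tan\beta\,[\cot a\beta-\cot(a+2)\beta]$ telescope:

$$\sum_{a=1}^{d-1}\frac1{Y_a}=\frac{3-\tan^2\beta}2<\frac32 . \tag{24}$$

*An integral for $\eta_j$.* We solve (22) by a Mellin transform, $\hat f(s)=\int_0^\infty f(\rho)\rho^{-s-1}d\rho$, as in the usual derivation of thermodynamic Bethe ansatz equations. For $\mu<{\rm Re}\,s<1$,

$$\hat F_a(s)=\frac\pi{s\sin\pi s}\sum_l\xi_{al}^{\,s},$$

and the inversion formula holds for $|\arg\rho|<\pi$. In particular,

$$\pi m_a=\frac1{2\pi i}\int\hat F_a(s)\sin\phi s\;ds$$

along any vertical line in this strip. Equation (22) becomes

$$2\cos(2\beta s)\,\hat F_a-\hat F_{a-1}-\hat F_{a+1}=\hat\ell_a/s .$$

The sine transform diagonalizes this system, and we obtain

$$\pi\eta_j=\frac1{2\pi i}\int\frac{\sin\phi s}{2(\cos2\beta s-\cos\alpha_j)}\ \sum_a2\sin(a\alpha_j)\,\hat\ell_a(s)\ \frac{ds}s . \tag{25}$$

For $j\ge3$ the contour can be moved to ${\rm Re}\,s=-1$, for the following reasons:

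- The denominator has no zeros in $|{\rm Re}\,s|\le1$, because $\alpha_j>3\beta$.
- The singularity at $s=0$ is removable.
- The $\hat\ell_a$ are analytic and bounded between the two lines, since $\ell_a=O(\rho)$ at zero and $\ell_a=O(\rho^{-3}\log\rho)$ at infinity.
- The integrand is $O(1/|s|)$ there, since $\phi\le2\beta$.

Let $M_j$ be the supremum of the modulus of the trigonometric fraction in (25) on the new line. On that line $\frac1{2\pi}\int|s|^{-2}|ds|=\frac12$. The Cauchy–Schwarz inequality and Plancherel's theorem, with (23) and (24), give

$$|\eta_j|\le\frac{3M_j}{\pi\sigma}\sqrt{\frac{333}{800}}\ <\ \frac{2\tan\beta}{5m}\,M_j . \tag{26}$$

*Bounds for $M_j$.* On ${\rm Re}\,s=-1$ we have $|\sin\phi s|\le|\sin2\beta s|$. With $c=\cosh(2\beta\,{\rm Im}\,s)$, this yields

$$4M_j^2\le\sup_{c\ge1}\ \frac{c^2-\cos^22\beta}{[c-\cos(\alpha_j+2\beta)]\,[c-\cos(\alpha_j-2\beta)]}. \tag{27}$$

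Since $\alpha_j+2\beta<\pi$ and $\alpha_j-2\beta>\beta$, the ratio is at most $(c+1)/(c-\cos\beta)\le1/\sin^2(\beta/2)$. Hence

$$|\eta_j|<\frac2{5m\cos\beta}<\frac12\qquad\text{for all odd }j\ge3. \tag{28}$$

For $j>d/2$ we can do better, because $\cos\alpha_j<0$. The denominator in (27) minus the numerator is then at least

$$(|\cos\alpha_j|+\cos2\beta)^2-\sin^22\beta .$$

For $d\ge7$ this is positive because $2\beta<\pi/4$. For $d=5$, $j=3$ it is positive because $\cos\frac{2\pi}5+\cos\frac{2\pi}7>0.9>\sin\frac{2\pi}7$. So $M_j\le1/2$, and

$$|\eta_j|<\frac{\tan\beta}{5m}\qquad\text{for odd }j>d/2. \tag{29}$$

*The contradiction.* Take the second formula in (19) at an index where $m_a=m$. It gives

$$\eta_1\sin\frac\pi d\le dm+\sum_{j\ge3}|\eta_j|. \tag{30}$$

If $d=5$, then (29) gives $|\eta_3|<1/(10m)$, and (30) gives $\eta_1<5.1\,m/\sin(\pi/5)<9m$. Thus $\Pi<0.9$.

If $d\ge7$, then (28) and (30) give $\eta_1<5dm/(4\sin\beta)$. Together with (29),

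$$\eta_1|\eta_{d-2}|<\frac d{4\cos\beta}.$$

The indices $1$, $d-2$ and $d-4$ are distinct and coprime to $2d$. All other factors of $\Pi$ are less than one, by (28).

- For $d=7$, apply (28) to $\eta_3$. Then $\Pi<7/(8\cos\frac\pi9)<1$.
- For $d\ge9$, apply (29) to $\eta_{d-4}$. Then $\Pi<d\tan\beta/(20\cos\beta)<\pi/(20\cos^2\beta)<1$.

In every case (20) is violated. Up to a factor, the state (10) is therefore the only tempered joint eigenfunction of $H$ and $G$. Replacing the constraint by $G={\rm const}\ne0$ would leave no states at all.

### The mixed potential

Let $d\ge5$ and $Q=w^d+\kappa w^2+\lambda$. By Section 4, the physical pairs $(\kappa,\lambda)$ lie on the real zero set of $\Delta$. Since the zeros in $\lambda$ are simple, this set is locally the graph of a real analytic function $\lambda(\kappa)$.

Suppose that there are uncountably many physical pairs with $\kappa>0$. They then accumulate at one of them. By analyticity, all $\tau_k$ are real along the whole branch through that point. Continue this branch towards $\kappa=0$.

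Along the way, $|\lambda|$ cannot tend to infinity. If it did, we could choose $k$ so that $-\omega^{2k}\lambda$ has argument $\beta$ or $2\beta$. By (6) and (7), $\tau_k$ would be nonzero with an unbounded continuous phase, although it is real.

At any endpoint the branch therefore has a finite limit point. This point is again a simple zero of $\Delta$, so the branch continues analytically through it. In this way we reach $\kappa=0$, where the result for the pure potential forces $\lambda(0)=0$.

Consider now the $N$ points

$$\nu_k=\frac{\psi_k'(0)}{\psi_k(0)}=\omega^{-k}\nu_0(\omega^{4k}\kappa,\omega^{2k}\lambda).$$

Along the branch they lie on a circle, because every $\psi_k$ is a real combination of $\psi_0$ and $\psi_1$. At $\kappa=\lambda=0$ they form a regular polygon, with $\nu_0<0$. Green's identity at this point shows that $\partial_\lambda\nu_0$ is real and that

$$\partial_\kappa\nu_0=-\frac1{\psi_0(0)^2}\int_0^\infty w^2\psi_0^2\,dw\ne0 .$$

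Hence, along the branch,

$$\frac d{d\kappa}\log|\nu_k|\,\Big|_{\kappa=0}=C_1\,{\rm Re}\,\omega^{4k}+C_2\,{\rm Re}\,\omega^{2k},\qquad C_1\ne0 .$$

A first order change of the radius and centre of a circle produces only the harmonics $1$ and $\omega^{\pm k}$. For odd $N\ge7$, the character $\omega^{4k}$ differs from $1$, $\omega^{\pm k}$, $\omega^{\pm2k}$ and $\omega^{-4k}$. This forces $C_1=0$, a contradiction.

There are thus at most countably many physical pairs. Each $\kappa$ determines $g$ up to sign, and C is proved.

## 6. Discussion and outlook

For cubic potentials, the picture proposed in [5] is correct. There are infinitely many cryptoghosts, and the evolution is unitary. No boundary condition has to be supplied at infinity: the two-dimensional operators are essentially self-adjoint, and they themselves select the phase in (16).

For higher odd powers the picture fails, although closed classical orbits of both signs of energy exist. Runaway trajectories occur in both cases. What distinguishes the cubic is that infinity is a regular point of the complex time surface.

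Our results concern the Dirac problem. They do not affect the problems with analytic wave functions, or the exceptional points found for them in [5]. Three questions remain.

1. Is the countable set of couplings in C empty? For the mixed quintic there are two real conditions on the pair $(g,E)$, so isolated solutions are plausible.
2. Are $H$ and $G$ separately essentially self-adjoint for $n\ge2$, as in Nelson's example? Statement A excludes only commuting extensions.
3. What happens for even degree? There $\sqrt Q\,dw$ can have a residue at infinity and the number of Stokes sectors is even, so Sections 2 and 3 both need modification.
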